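\documentclass[letterpaper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{d}
\newcommand{\Gsf}{\mathsf{G}}
\newcommand{\Hsf}{\mathsf{H}}
\newcommand{\msf}{\mathsf{m}}
\newcommand{\gb}{\mathbf{g}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Hb}{\mathbb{H}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\ip}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{Commensurability rigidity via counting cosets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kim and Zimmer that two well-behaved random walks with finite first moments and non-singular hitting measures generate commensurable subgroups. The proof follows a single walk, and shows that the translates of its hitting measure by distinct cosets are carried by sets of bounded overlap. It also yields a stronger, one-sided statement, in which the second measure is an arbitrary stationary measure.
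\end{abstract}

\maketitle

\section{Introduction}

Two subgroups of a group are \emph{commensurable} when they have a common subgroup of finite index. Susskind and Swarup \cite{SS} showed that, inside a Kleinian group, the limit set determines a non-elementary geometrically finite subgroup up to commensurability. For general subgroups the limit set carries too little information, since it cannot tell an infinite normal subgroup from the whole group. Kim and Zimmer discovered that hitting measures of random walks can. Their main theorem is the following; the terminology is recalled in Section~\ref{sec:setup}.

\begin{theorem}[{Kim--Zimmer \cite[Theorem 2.1]{KZ}}]\label{thm:KZ}
Let $\Gsf$ be a countable group with a metrically proper isometric action on a geodesic metric space $X$. Fix a bordification $\overline X$ and an equivariant family $P$ of uniform quasi-geodesics. For $j=1,2$ assume
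\begin{itemize}
\item $\msf_j$ is a probability measure on $\Gsf$, well-behaved with respect to $\overline X$ and $P$,
\item $\msf_j$ has finite first moment and positive linear drift, and
\item $\nu_j$ is its forward hitting measure on $\partial X$.
\end{itemize}
Then either $\nu_1\perp\nu_2$, or the groups $\ip{\supp\msf_1}$ and $\ip{\supp\msf_2}$ are commensurable.
\end{theorem}

The proof in \cite{KZ} compares sample paths of the two walks. It shows that the first walk is near a quasi-geodesic at all but a proportion $\epsilon$ of times, that all but a proportion $\epsilon$ of the quasi-geodesic is near the second walk, and that these estimates can be composed \cite[Theorem 3.1, Theorem 4.1, Lemma 5.2]{KZ}. A limit of Ces\`aro averages then gives a finite stationary measure on a coset space, to which the maximum principle is applied.

In this paper we avoid the comparison of the two walks. We follow one walk, generating a subgroup $\Hsf$, and ask
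\begin{center}
\emph{for how many cosets of $\Hsf$ a given boundary point can be typical.}
\end{center}
By the ergodic theorem, a tube around a typical ray contains at least about $cr$ elements of $\Hsf$ within distance $r$ of the basepoint. By properness, a tube of fixed width around any ray contains at most about $Cr$ elements of $\Gsf$ within that distance. Since cosets are disjoint, the answer is at most $C/c$. This makes the function
$$
\gamma\Hsf\longmapsto \nu'(\text{points typical for }\gamma\Hsf)
$$
summable for every probability measure $\nu'$ on $\partial X$. When $\nu'$ is stationary the function is also harmonic, and the maximum principle finishes the proof.

Any $c>0$ is enough for this argument. So the estimates with proportion $1-\epsilon$, which make up most of the proof in \cite{KZ}, are not needed, and neither are the Ces\`aro limit and the positivity of the drift. Moreover, only the stationarity of the second measure is used. The resulting statement is Theorem~\ref{thm:main}, which contains Theorem~\ref{thm:KZ}.

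\subsection{Gromov hyperbolic spaces and Teichm\"uller spaces}

In the two main settings of \cite{KZ}, the one-sided statement reads as follows.

\begin{theorem}\label{thm:examples}
Suppose that either
\begin{enumerate}
\item $X$ is a separable geodesic Gromov hyperbolic space, $\partial X$ is its Gromov boundary, and $\Gsf$ is a countable group of isometries acting metrically properly, or
\item $X$ is the Teichm\"uller space of a closed connected orientable surface of genus at least two, with the Teichm\"uller metric, $\partial X$ is Thurston's boundary, and $\Gsf$ is the mapping class group.
\end{enumerate}
Let $\msf,\msf'$ be probability measures on $\Gsf$ whose supports generate subgroups $\Hsf,\Hsf'$, and let $\nu,\nu'$ be stationary probability measures for them on $\partial X$. Assume that $\Hsf$ is non-elementary and $\msf$ has finite first moment. Then either $\nu\perp\nu'$, or $\Hsf\cap\Hsf'$ has finite index in $\Hsf'$.
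\end{theorem}

For instance, we obtain a singularity statement for fiber subgroups with no moment condition on the second walk; compare \cite[Corollaries 1.5 and 1.6]{KZ}.

\begin{corollary}\label{cor:fiber}
Let $M$ be a closed hyperbolic $3$-manifold fibering over the circle with connected fiber $\Sigma$. Assume
\begin{itemize}
\item $\msf$ is a probability measure with $\ip{\supp\msf}=\pi_1(\Sigma)$ and finite first moment for the metric of $\Hb^3$, and
\item $\msf'$ is a probability measure on $\pi_1(M)$ with $\supp\msf'\not\subset\pi_1(\Sigma)$.
\end{itemize}
Then the $\msf$-stationary probability measure on $\partial\Hb^3$ is singular to every $\msf'$-stationary probability measure.
\end{corollary}

\begin{remark}
By \cite[Proposition 6.1]{KZ}, the stationary measure of a finitely supported symmetric walk generating $\pi_1(M)$ is also stationary for some walk generating $\pi_1(\Sigma)$. Taking these two walks in either order shows that, in Theorem~\ref{thm:examples}, the conclusion cannot be improved to commensurability and the moment condition on $\msf$ cannot be dropped.
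\end{remark}

\subsection{Earlier work}

We keep the framework of \cite{KZ}, which adapts that of Tiozzo \cite{Tiozzo}, and two ideas from that paper. The first is to find orbit points near a quasi-geodesic ray by applying the ergodic theorem to the two-sided shift, as in \cite[Theorem 3.1]{KZ}. The second is the maximum principle on a coset space, as in the proof of \cite[Theorem 5.1]{KZ}. Versions of both appear in the work of Kaimanovich--Masur \cite{KM}. We prove the forms that we need.

Counting orbit points in a tube is familiar from Kaimanovich's strip criterion \cite{Kaimanovich}, and counting the range of a walk by last visits comes from the Kesten--Spitzer--Whitman theorem \cite[Section 4]{Spitzer}. The new step is the bound on the number of cosets, Lemma~\ref{lem:overlap}. It can be viewed as a measurable analogue of the finite height of quasiconvex subgroups, due to Gitik--Mitra--Rips--Sageev \cite{GMRS}.

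For fiber subgroups of hyperbolic $3$-manifold groups, Hamenst\"adt \cite{Hamenstadt} recently gave a short proof of a related singularity theorem, extending work of Gadre--Maher--Pfaff--Uyanik. She also compares a measure with a translate of itself, but does so through intersection numbers of geodesic currents on the fiber.

\subsection{Organization}

Section~\ref{sec:setup} contains the definitions and the general statement. The two orbit counts are proved in Section~\ref{sec:count}, and the proof is completed in Section~\ref{sec:cosets}. The outside results used in these two sections are Birkhoff's ergodic theorem, the strong law of large numbers, and Lusin's theorem.

\section{Well-behaved random walks and one-sided rigidity}\label{sec:setup}

In this section we recall the setting of \cite[Section 2]{KZ}, state our main result, and deduce from it the statements in the introduction.

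\subsection{The setup}\label{subsec:setup}

A countable group $\Gsf$ acts by isometries on a geodesic metric space $(X,\dist)$ with basepoint $o$. We write $\abs g:=\dist(o,go)$, so that $\abs{gh}\le\abs g+\abs h$. The action is \emph{metrically proper} if $\{g\in\Gsf:\abs g\le r\}$ is finite for every $r$. For $Z\subset X$ we set $\Nc_R(Z):=\{x\in X:\dist(x,Z)\le R\}$.

We fix a \emph{bordification} $\overline X$, that is, a second countable Hausdorff space which contains $X$ as an open dense subset and to which the action extends by homeomorphisms. Its boundary is $\partial X:=\overline X\smallsetminus X$.

We also fix $a\ge1$, $K\ge0$, and a $\Gsf$-equivariant map $P$ which assigns to each $(y^-,y^+)\in\partial X\times\partial X$ a possibly empty set $P(y^-,y^+)$ of oriented unparametrized quasi-geodesics. Each of them is required to admit a parametrization $\sigma:\Rb\to X$ which is an \emph{$(a,K)$-quasi-geodesic}:
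$$
a^{-1}\abs{t-s}-K\le\dist(\sigma(t),\sigma(s))\le a\abs{t-s}+K\qquad(s,t\in\Rb).
$$
We use only such parametrizations, and write $\sigma\in P(y^-,y^+)$ for any one of them. Finally, put
$$
D(y^-,y^+):=\sup\{\dist(o,\sigma(\Rb)):\sigma\in P(y^-,y^+)\},
$$
with the value $+\infty$ if $P(y^-,y^+)$ is empty.

\subsection{Random walks}

Let $\msf$ be a probability measure on $\Gsf$. Its \emph{first moment} is $\sum_g\abs g\msf(g)$, and $\ip{\supp\msf}$ denotes the group generated by its support. For $\gb=(g_n)\in\Gsf^\Zb$ write
$$
\omega_0:=\id\quad\text{and}\quad\omega_n=\omega_n(\gb):=g_1\cdots g_n.
$$
The shift $S(g_n):=(g_{n+1})$ is an ergodic measure-preserving transformation of $(\Gsf^\Zb,\msf^\Zb)$. The \emph{linear drift} in Theorem~\ref{thm:KZ} is the almost sure limit of $\abs{\omega_n}/n$; it plays no role below.

The measure $\msf$ is \emph{well-behaved with respect to $\overline X$ and $P$} if it has the following five properties.
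\begin{enumerate}[label=(W\arabic*)]
\item\label{W1} Almost surely, $\omega_no$ and $g_0^{-1}\cdots g_{-n}^{-1}o$ converge as $n\to+\infty$ to points $\zeta(\gb)$ and $\hat\zeta(\gb)$ of $\partial X$. Their laws are denoted by $\nu$ and $\hat\nu$, and $\nu$ is called the \emph{forward hitting measure}.
\item\label{W2} The measure $\hat\nu$ has no atoms.
\item\label{W3} We have $D<+\infty$ almost everywhere for $\hat\nu\otimes\nu$.
\item\label{W4} For $\hat\nu\otimes\nu$-a.e.\ $(y^-,y^+)$ and all $\sigma\in P(y^-,y^+)$, a sequence in $X$ which stays at bounded distance from $\sigma(t_n)$, where $t_n\to\pm\infty$, converges to $y^\pm$.
\item\label{W5} There is $\kappa>0$ such that $\nu$-a.e.\ $y$ has this property: whenever $y_1,y_2\ne y$ and $\sigma_j\in P(y_j,y)$, there are $t_1,t_2\in\Rb$ for which each of the rays $\sigma_1([t_1,+\infty))$ and $\sigma_2([t_2,+\infty))$ lies in the $\kappa$-neighborhood of the other.
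\end{enumerate}
As in \cite{KZ}, the maps $\zeta$, $\hat\zeta$, and $D$ are understood to be measurable.

The points $\hat\zeta$ and $\zeta$ depend on disjoint sets of coordinates, so their joint law is $\hat\nu\otimes\nu$. Hence \ref{W2} gives $\hat\zeta\ne\zeta$ almost surely. Directly from the definitions,
\begin{equation}\label{eqn:shift}
\hat\zeta(S^n\gb)=\omega_n^{-1}\hat\zeta(\gb)\quad\text{and}\quad\zeta(S^n\gb)=\omega_n^{-1}\zeta(\gb)\qquad(n\ge0).
\end{equation}
In particular $\zeta(\gb)=g_1\zeta(S\gb)$, where $\zeta(S\gb)$ has law $\nu$ and is independent of $g_1$. So $\nu$ is \emph{$\msf$-stationary}, meaning that $\nu(B)=\sum_g\msf(g)\nu(g^{-1}B)$ for all Borel sets $B\subset\partial X$.

\subsection{Main result}

With $\Gsf$, $\overline X$, and $P$ as in Section~\ref{subsec:setup}, we will prove the following.

\begin{theorem}\label{thm:main}
Assume
\begin{itemize}
\item $\Gsf$ acts metrically properly on $X$,
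\item $\msf$ is a well-behaved probability measure on $\Gsf$ with finite first moment and forward hitting measure $\nu$, and
\item $\msf'$ is any probability measure on $\Gsf$, and $\nu'$ is any $\msf'$-stationary Borel probability measure on $\partial X$.
\end{itemize}
Let $\Hsf:=\ip{\supp\msf}$ and $\Hsf':=\ip{\supp\msf'}$. Then either $\nu\perp\nu'$, or $\Hsf\cap\Hsf'$ has finite index in $\Hsf'$.
\end{theorem}

Since forward hitting measures are stationary, Theorem~\ref{thm:KZ} follows by applying this to $(\msf,\msf')=(\msf_1,\msf_2)$ and to $(\msf,\msf')=(\msf_2,\msf_1)$.

\subsection{Examples}

In both settings of Theorem~\ref{thm:examples}, a probability measure whose support generates a non-elementary group is well-behaved. In the first setting $P$ consists of the $(1,K)$-quasi-geodesics with given endpoints, for a suitable $K$. In the second it consists of the Teichm\"uller geodesics between distinct uniquely ergodic foliations. The five properties are checked in \cite[Section 2.4]{KZ}, mainly from results of Maher--Tiozzo \cite{MT}, Kaimanovich--Masur \cite{KM}, and Masur \cite{Masur}; this verification is needed only for the examples. Thus Theorem~\ref{thm:examples} is a special case of Theorem~\ref{thm:main}.

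In Corollary~\ref{cor:fiber}, the group $\Hsf'=\ip{\supp\msf'}$ has non-trivial image in $\pi_1(M)/\pi_1(\Sigma)\cong\Zb$. So $\pi_1(\Sigma)\cap\Hsf'$ has infinite index in $\Hsf'$, and Theorem~\ref{thm:examples} gives singularity.

\section{Orbits grow linearly along quasi-geodesics}\label{sec:count}

For the rest of the paper we work under the hypotheses of Theorem~\ref{thm:main}. In this section we count orbit points near a quasi-geodesic, from above for $\Gsf$ and from below for $\Hsf$.

For $Z\subset X$ and $W\subset\Gsf$, define
$$
T_R(Z):=\{g\in\Gsf:go\in\Nc_R(Z)\}
\quad\text{and}\quad
\delta(W):=\liminf_{r\to+\infty}\frac{\#\{g\in W:\abs g\le r\}}{r}.
$$
The function $\delta$ is monotone, is superadditive on disjoint sets, and does not change when finitely many elements are removed. Also $\delta(\gamma W)=\delta(W)$ for $\gamma\in\Gsf$, because $\abs{\gamma g}$ and $\abs g$ differ by at most $\abs\gamma$.

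\begin{lemma}\label{lem:upper}
For every $R>0$ there is $C(R)<+\infty$ such that every $(a,K)$-quasi-geodesic $\sigma$ satisfies
$$
\delta\big(T_R(\sigma(\Rb))\big)\le C(R).
$$
\end{lemma}

\begin{proof}
Let $\rho:=R+a+K$. For each $g\in T_R(\sigma(\Rb))$ choose $j\in\Zb$ with $\dist(go,\sigma(j))\le\rho$. If $\abs g\le r$, then
$$
a^{-1}\abs j-K\le\dist(\sigma(0),\sigma(j))\le\dist(\sigma(0),o)+r+\rho,
$$
which leaves $2ar+O(1)$ possible values of $j$ as $r\to+\infty$. Two elements $g,g'$ with the same $j$ satisfy $\abs{g^{-1}g'}\le2\rho$. So we may take $C(R):=2a\cdot\#\{g\in\Gsf:\abs g\le2\rho\}$.
\end{proof}

\begin{lemma}\label{lem:lower}
There are $R,c>0$ such that for $\msf^\Zb$-a.e.\ $\gb$, every $\sigma\in P(\hat\zeta(\gb),\zeta(\gb))$, and every $s\in\Rb$,
$$
\delta\big(\Hsf\cap T_R(\sigma([s,+\infty)))\big)\ge c.
$$
\end{lemma}

\begin{proof}
Let $E:=\{\gb:\omega_n\ne\id\text{ for all }n\ge1\}$. By \ref{W1}, almost surely there is a last $n\ge0$ with $\omega_n=\id$, and then $S^n\gb\in E$. So the sets $S^{-n}E$ cover almost all of $\Gsf^\Zb$, and $E$ has positive measure. By \ref{W3}, we can choose $R>0$ so that
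$$
A:=\{\gb\in E:D(\hat\zeta(\gb),\zeta(\gb))<R\}
$$
has measure $p>0$. Fix $L$ larger than the first moment of $\msf$, and put $c:=p/L$.

By Birkhoff's ergodic theorem and the strong law of large numbers, almost surely
\begin{itemize}
\item the set $I:=\{n\ge1:S^n\gb\in A\}$ has natural density $p$, and
\item $\abs{\omega_n}\le\abs{g_1}+\dots+\abs{g_n}\le Ln$ for all large $n$.
\end{itemize}
Fix such a $\gb$ for which, in addition, the points $\hat\zeta(\gb)$ and $\zeta(\gb)$ are distinct and satisfy \ref{W4}. If $n\in I$, then $S^n\gb\in E$, which says that $\omega_{n'}\ne\omega_n$ for all $n'>n$. So the elements $\omega_n\in\Hsf$, $n\in I$, are pairwise distinct. Counting those with $n\le r/L$ gives
\begin{equation}\label{eqn:range}
\delta(\{\omega_n:n\in I\})\ge p/L=c.
\end{equation}

Now let $\sigma\in P(\hat\zeta(\gb),\zeta(\gb))$. By \eqref{eqn:shift} and equivariance, $\omega_n^{-1}\sigma\in P(\hat\zeta(S^n\gb),\zeta(S^n\gb))$. Hence for each $n\in I$ there is $t_n\in\Rb$ with $\dist(\omega_no,\sigma(t_n))<R$. Since these $\omega_n$ are distinct and the action is metrically proper, $\abs{t_n}\to+\infty$. If $t_n\to-\infty$ along a subsequence, then \ref{W4} would give $\omega_no\to\hat\zeta(\gb)$ along it, whereas $\omega_no\to\zeta(\gb)\ne\hat\zeta(\gb)$. Thus $t_n\to+\infty$. For any $s$, we therefore have $\omega_n\in T_R(\sigma([s,+\infty)))$ for all but finitely many $n\in I$, and the lemma follows from \eqref{eqn:range}.
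\end{proof}

\section{Stationary measures and cosets}\label{sec:cosets}

In this section we prove Theorem~\ref{thm:main}. The two counts above are used through the following lemma, which does not involve $\msf'$ or $\nu'$.

\begin{lemma}\label{lem:overlap}
There are an $\Hsf$-invariant Borel set $Y\subset\partial X$ with $\nu(Y)=1$ and a constant $N<+\infty$ such that
$$
\#\{\gamma\Hsf\in\Gsf/\Hsf:y\in\gamma Y\}\le N\quad\text{for every }y\in\partial X.
$$
\end{lemma}

We first explain how the lemma implies the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose $\nu$ and $\nu'$ are not singular. Define $f:\Gsf/\Hsf\to[0,1]$ by $f(\gamma\Hsf):=\nu'(\gamma Y)$. Since $\nu(Y)=1$, we have $f(\Hsf)>0$. Integrating the inequality of Lemma~\ref{lem:overlap} against $\nu'$ gives $\sum_{z\in\Gsf/\Hsf}f(z)\le N$, and the stationarity of $\nu'$ gives
\begin{equation}\label{eqn:harmonic}
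f(z)=\sum_{g\in\Gsf}\msf'(g)f(g^{-1}z)\qquad(z\in\Gsf/\Hsf).
\end{equation}

Let $\mathcal O\subset\Gsf/\Hsf$ be the $\Hsf'$-orbit of the coset $\Hsf$. The restriction $f|_{\mathcal O}$ is summable and non-zero, so it attains its maximum, and the set $F\subset\mathcal O$ where it does so is finite. For $g\in\supp\msf'$, Equation~\eqref{eqn:harmonic} forces $g^{-1}F\subset F$, and so $g^{-1}F=F$ by finiteness. Hence $F$ is $\Hsf'$-invariant and $F=\mathcal O$. We conclude that
$$
[\Hsf':\Hsf\cap\Hsf']=\#\mathcal O=\#F<+\infty,
$$
as required.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:overlap}}

Take $R$ and $c$ from Lemma~\ref{lem:lower} and $\kappa$ from \ref{W5}. Let $\Omega\subset\Gsf^\Zb$ be a Borel set of full measure such that for $\gb\in\Omega$:
\begin{itemize}
\item $\hat\zeta(\gb)$ and $\zeta(\gb)$ exist and are distinct, and $P(\hat\zeta(\gb),\zeta(\gb))\ne\emptyset$,
\item $\zeta(\gb)$ has the property in \ref{W5}, and
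\item the conclusion of Lemma~\ref{lem:lower} holds.
\end{itemize}

We need a Borel subset of $\zeta(\Omega)$ of full measure. Lusin's theorem \cite[Theorems 17.11 and 17.12]{Kechris} states that a measurable map from a Polish space with a Borel probability measure to a second countable space is continuous on compact sets of measure arbitrarily close to one, which may be taken inside any given set of full measure. So there are compact sets $Q_n\subset\Omega$ with $\zeta|_{Q_n}$ continuous and $\msf^\Zb(Q_n)\to1$. Define
$$
Y:=\bigcup_{h\in\Hsf}\bigcup_{n\ge1}h\,\zeta(Q_n).
$$
This set is $\Hsf$-invariant. It is Borel, being a countable union of compact subsets of a Hausdorff space, and $\nu(Y)\ge\sup_n\msf^\Zb(Q_n)=1$.

Suppose $y\in\gamma_1Y\cap\dots\cap\gamma_kY$, where the cosets $\gamma_i\Hsf$ are distinct. After changing the coset representatives, $y=\gamma_i\zeta(\gb^i)$ with $\gb^i\in\Omega$. After translating $y$ and all the $\gamma_i$ by $\gamma_1^{-1}$, we may also assume $\gamma_1=\id$, so that $y=\zeta(\gb^1)$ has the property in \ref{W5}.

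Choose $\sigma_i\in P(\hat\zeta(\gb^i),\zeta(\gb^i))$. Then $\gamma_i\sigma_i\in P(\gamma_i\hat\zeta(\gb^i),y)$ and $\gamma_i\hat\zeta(\gb^i)\ne y$. So \ref{W5} provides $s_i\in\Rb$ with
$$
\gamma_i\sigma_i([s_i,+\infty))\subset\Nc_\kappa(\sigma_1(\Rb)).
$$
Put $W_i:=\Hsf\cap T_R(\sigma_i([s_i,+\infty)))$. The sets $\gamma_iW_i$ are all contained in $T_{R+\kappa}(\sigma_1(\Rb))$, and they are pairwise disjoint because they lie in distinct cosets of $\Hsf$. By Lemmas~\ref{lem:lower} and~\ref{lem:upper},
$$
kc\le\sum_{i=1}^k\delta(W_i)=\sum_{i=1}^k\delta(\gamma_iW_i)\le\delta\big(T_{R+\kappa}(\sigma_1(\Rb))\big)\le C(R+\kappa).
$$
Thus the lemma holds with $N:=C(R+\kappa)/c$. \qed

\end{document}
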